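\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqq}
\renewcommand{\ge}{\geqq}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\VK}{\varOmega_{\mathrm{VKLS}}}
\newcommand{\sq}{\hfill$\square$}
\newcommand{\bsq}{\hfill$\blacksquare$\medskip}

\title{Optimal Rigidity of Dynamical Limit Shapes for\\
Spin and Ordinary Representations of Symmetric Groups}
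\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restriction followed by induction of spin representations of the symmetric group
defines a Markov chain on the strict partitions of $n$. Hora proved that its
diffusive limit is described by free compression and free convolution, assuming
approximate factorization and moment bounds for the initial ensemble and a Fourier
condition for the pausing time. We remove all three assumptions and determine the
exact size of the error. For every initial diagram, after any number of steps of
order at least $n$, the uniform distance between the rescaled profile and its free
evolution is $(\pi^{-1}+o(1))\log n/\sqrt{2n}$ with probability tending to one. No
other deterministic curve gives a smaller constant. The upper bound holds at all
times with a polynomial tail estimate. The same results hold for ordinary
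representations, with $\sqrt n$ in place of $\sqrt{2n}$. In particular, we obtain the
evolution started from the uniform distribution and the maximal deviation of
Plancherel diagrams from their limit shape.
\end{abstract}

\section{Introduction}

Large random Young diagrams tend to have a nearly deterministic boundary. This paper
asks how closely such a boundary follows a deterministic motion when boxes are moved
according to a branching rule.

Write $\mathcal P_n$ and $\mathcal{SP}_n$ for the sets of partitions and of strict
partitions of $n$. The diagram $Y(\lambda)$ of $\lambda\in\mathcal P_n$ is drawn in the
region $y\ge|x|$ with boxes of edge $\sqrt2$ and is identified with its profile. For
$\lambda\in\mathcal{SP}_n$ we have the shifted diagram and, as in \cite{Hor23}, its
double $D(\lambda)$. The latter is the Young diagram of size $2n$ with Frobenius
coordinates $(\lambda_1-1,\lambda_2-1,\dots\,|\,\lambda_1,\lambda_2,\dots)$. Put
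$\omega^r(x)=\omega(rx)/r$. We treat two cases together:
\[
\begin{array}{llll}
\text{ordinary case:}&\kappa=1,&\lambda\in\mathcal P_n,&\Pi(\lambda)=Y(\lambda)^{\sqrt n},\\
\text{spin case:}&\kappa=2,&\lambda\in\mathcal{SP}_n,&\Pi(\lambda)=D(\lambda)^{\sqrt{2n}}.
\end{array}
\]
Throughout, $N=\kappa n$ and $\|\cdot\|$ is the supremum norm.

A continuous diagram will mean a $1$-Lipschitz function $\omega(x)\ge|x|$ such that
\[
\sigma_\omega(x)=\frac{\omega(x)-|x|}2\qquad\text{satisfies}\qquad
v(\omega)=\int_{\mathbb R}\sigma_\omega(x)\,dx<\infty .
\]
Let $\mathbb D$ consist of those with compactly supported $\sigma_\omega$, and
$\mathcal D_1$ of those with $v(\omega)\le1$. Since $v(\Pi(\lambda))=1$, every uniform
limit of rescaled profiles lies in $\mathcal D_1$. Kerov's transition measure of
$\omega$ is denoted by $\fm_\omega$ (see \S\S\ref{A1}).

We begin with static models. Under the Plancherel measure, $\Pi(\lambda)$ converges to
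the curve $\VK$ whose transition measure is the standard semicircle distribution. This
is due to Vershik--Kerov \cite{VeKe77} and Logan--Shepp \cite{LoSh77}, and to Ivanov
\cite{Iva06} in the spin case. Under the uniform measure the limit is Vershik's curve
\cite{Ver96}. Biane \cite{Bia98,Bia01} related restriction and induction to free
probability, and derived concentration from approximate factorization of characters.
The spin counterpart is due to Matsumoto--\'Sniady \cite{MaSn20}. Gaussian
fluctuations of polynomial observables are studied in \cite{IvOl02,MaSn20,Rap25}. For
the Plancherel measure, Bogachev--Su \cite{BoSu07} showed that the fluctuation at one
point of the bulk has order $\sqrt{\log n/n}$.

Dynamic models for uniform statistics were treated by Funaki--Sasada \cite{FuSa10}. Our
model is the Res-Ind chain, which appears in the work of Fulman \cite{Ful05}. Let
$g_\lambda$ be the number of standard tableaux of shape $\lambda$, shifted in the spin
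case, and let $c(b)$ be the content of a box $b$. One step of the chain
$(Z_k)_{k\ge0}$ first removes a box and then adds one, with probabilities
\begin{equation}\label{updown}
p^\downarrow(\lambda,b)=\frac{g_{\lambda-b}}{g_\lambda},\qquad
p^\uparrow(\lambda,b)=\frac{\kappa_b\,g_{\lambda+b}}{(|\lambda|+1)g_\lambda}.
\end{equation}
Here $\kappa_b=2$ if we are in the spin case and $c(b)>0$, and $\kappa_b=1$ otherwise.
A spin irreducible representation is labelled by a strict partition and a sign.
Forgetting the sign in the Res-Ind chain on the spin dual gives \eqref{updown}, by the
branching rule and the dimension formula (\cite{HoHu92}, \cite[\S\S1--2]{Hor23}). The
sign has no effect on the profile.

Take IID pausing times in $[0,\infty)$, not almost surely zero and independent of the
chain. Let $\nu(s)$ be their counting process and set $X_s=Z_{\nu(s)}$. The candidate
for the macroscopic motion is the semigroup $T_t$ on $\mathcal D_1$ defined by
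\begin{equation}\label{T}
\fm_{T_t\omega}=(\fm_\omega)_{e^{-t}}\boxplus\gamma_{1-e^{-t}},
\end{equation}
where $\mu_q$ is the free compression of $\mu$ and $\gamma_s$ is the centered semicircle
distribution of variance $s$ (see \S\S\ref{A2}).

Hora \cite[Theorem~1.4]{Hor23} proved in the spin case that, for each fixed $t$,
$\Pi(X_{tn})$ converges in probability to $T_{t/m}\omega_0$. Here $\omega_0$ is the
initial limit shape and $m$ is the mean pausing time. His hypotheses are the following.
\begin{itemize}
\item The initial characters have the approximate factorization property.
\item Their rescaled values on cycles converge, and the limits, which are the free
cumulants $r_k$ of $\fm_{\omega_0}$, satisfy $|r_k|\le(Ck)^k$.
\item The characteristic function $\varphi$ of the pausing time makes $|\varphi(u)/u|$
integrable at infinity.
\end{itemize}
The ordinary case is in \cite{Hor15,Hor20}. The recent extension to wreath products
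\cite{Hor26} keeps hypotheses of the same three kinds.

Our main theorem assumes nothing about the initial diagram and finds the error to
leading order. Let $\PP_\lambda$ be the law of the chain with $Z_0=\lambda$, and set
\[
\Delta_k=\sqrt N\,\bigl\|\Pi(Z_k)-T_{k/n}\Pi(Z_0)\bigr\|.
\]

\begin{theorem}\label{main}
In both the spin and the ordinary case, the following hold for all $\alpha,\delta>0$ as
$n\to\infty$. The suprema in $\lambda$ are over all initial diagrams of size $n$.

(1) We have
\[
\sup_\lambda\ \sup_{k\ge0}\ \PP_\lambda\Bigl(\Delta_k\ge\frac{1+\alpha}\pi\log n\Bigr)
\le n^{-\alpha+o(1)}.
\]

(2) With $f$ running over all continuous functions on $\mathbb R$, we have
\[
\sup_\lambda\ \sup_{k\ge\delta n}\ \sup_f\
\PP_\lambda\Bigl(\sqrt N\,\|\Pi(Z_k)-f\|\le\frac{1-\alpha}\pi\log n\Bigr)
=O\Bigl(\frac1{\log n}\Bigr).
\]
In particular, $\Delta_k/\log n\to1/\pi$ in probability, uniformly in $\lambda$ and in
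$k\ge\delta n$. \sq
\end{theorem}

For the continuous time random walk this gives the following result.

\begin{theorem}\label{dynamic}
Let the pausing time have any distribution with mean $m\in(0,\infty)$.

(1) Assume only that $\|\Pi(X_0)-\omega_0\|\to0$ in probability for some
$\omega_0\in\mathcal D_1$. Then, for every $d>0$,
\[
\sup_{0\le t\le n^d}\bigl\|\Pi(X_{tn})-T_{t/m}\omega_0\bigr\|\longrightarrow0
\qquad\text{in probability}.
\]

(2) If the pausing time has finite variance, then for arbitrary initial distributions
and every $t>0$,
\[
\frac{\sqrt N}{\log n}\bigl\|\Pi(X_{tn})-T_{t/m}\Pi(X_0)\bigr\|\longrightarrow\frac1\pi
\qquad\text{in probability}.
\]
\sq
\end{theorem}

Part (1) contains Hora's theorem, because his hypotheses imply initial concentration
\cite[Theorem~1.3]{Hor23}. Its assumption cannot be weakened, being the case $t=0$ of
its conclusion. In equilibrium we obtain a static result.

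\begin{corollary}\label{planch}
Under the Plancherel measure on $\mathcal P_n$, and under the spin Plancherel measure
on $\mathcal{SP}_n$, we have $\frac{\sqrt N}{\log n}\|\Pi(\lambda)-\VK\|\to1/\pi$ in
probability. \sq
\end{corollary}

Theorem~\ref{main} is an analogue of the laws of large numbers for the maximum of the
centered eigenvalue counting function of a random matrix
\cite{ABB17,CFLW21,BLZ23}. Our proof uses neither characters nor moments. We follow
Stieltjes transforms along characteristics, a method used for Dyson Brownian motion by
Huang--Landon \cite{HuLa19}; see \cite{GoHu24} for global fluctuations of discrete
particle systems. The description of growth by transition measures is Kerov's
\cite{Ker99,Ker00}, and the coordinate $c(c+1)$ for shifted diagrams comes from Petrov
\cite{Pet10}. Two observations make the estimates uniform in the initial diagram.
First, if one moves with the average of the random and the deterministic velocities,
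the noise is dominated by a damping term. Second, the covariance of the resulting
martingales telescopes to a ratio of pseudo-hyperbolic distances, which has a universal
bound.

In \S\ref{s2} we study $T_t$ and put the two branching rules into a common form. A
local law is proved in \S\ref{s3}, and a martingale approximation in \S\ref{s4}. The
theorems are proved in \S\ref{s5}, and \S\ref{s6} gives examples. The Appendix states
the known results that we quote.

\section{Free evolution and branching rule}\label{s2}

Let $\HH$ be the upper half-plane. For $z\in\HH$ write $\eta=\Im z$ and
$P(z,x)=\eta/|z-x|^2$, so that $\int P(z,x)\,dx=\pi$. The letters $c,C$ denote positive
constants, absolute unless otherwise stated, and $n$ is always large.

For a continuous diagram, $\sigma=\sigma_\omega$ is $1$-Lipschitz and monotone on each
half-line. Hence
\begin{equation}\label{tail}
\sigma(x)\le\min\bigl(\sqrt{v(\omega)},\,v(\omega)/|x|\bigr),\qquad
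\int|\sigma'|\le2\sqrt{v(\omega)} .
\end{equation}
To $\omega\in\mathbb D$ we attach the functions
\[
H(z)=\int\frac{\sigma(x)}{z-x}\,dx,\qquad
G(z)=\int\frac{\fm_\omega(dx)}{z-x}=\frac{e^{-H'(z)}}z,\qquad L=\log G,\qquad
\theta=-\Im L\in(0,\pi).
\]
Then $-\Im H=\int P\sigma\,dx$, and
\begin{equation}\label{theta}
\theta=\arg z-\int P\sigma'\,dx=\int P\,\frac{1-\omega'}2\,dx,\qquad
\pi-\theta=\int P\,\frac{1+\omega'}2\,dx .
\end{equation}
Also $z-1/G(z)$ is the Stieltjes transform of a positive measure $\fn_\omega$ of mass
$v(\omega)$.

Let $\omega^{[q,s]}$ be the diagram with transition measure
$(\fm_\omega)_q\boxplus\gamma_s$. For $0<q\le1$ and $s\ge0$ put
\begin{equation}\label{Phi}
\Phi(w)=w-\frac{1-q}{G(w)}+\frac sq\,G(w)=qw+\int\frac{\rho(dx)}{w-x},\qquad
\rho=(1-q)\fn_\omega+\frac sq\,\fm_\omega .
\end{equation}
By Biane's lemma (\S\S\ref{A2}), each $z\in\HH$ equals $\Phi(w)$ for a unique $w\in\HH$,
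which depends holomorphically on $z$. We have
\begin{equation}\label{subord}
G^{[q,s]}(z)=\frac{G(w)}q,\qquad I(w):=\int\frac{\rho(dx)}{|w-x|^2}<q .
\end{equation}
Near infinity the first formula restates the rule for $R$-transforms, and it extends to
$\HH$ analytically.

\begin{lemma}\label{stab}
Let $\omega,\tilde\omega\in\mathbb D$, $q,q'\in[0,1]$ and $s,s'\ge0$.

(1) $\|\omega^{[q,s]}-\tilde\omega^{[q,s]}\|\le\|\omega-\tilde\omega\|$.

(2) $\|\omega^{[q,s]}-\omega^{[q',s']}\|\le2\sqrt{v(\omega)|q-q'|}+2\sqrt{|s-s'|}$.

(3) If $v(\omega)=1$ and $t,t'\ge t_0>0$, then
$\|T_t\omega-T_{t'}\omega\|\le C(1-e^{-t_0})^{-1/2}|t-t'|$.

\noindent
For $T_t\omega=\omega^{[e^{-t},1-e^{-t}]}$, (1) and (2) hold on all of $\mathcal D_1$. \sq
\end{lemma}

\textit{Proof} \ By \eqref{subord} and the implicit function theorem, $G$ and hence $H$
are smooth in the parameters. Differentiate \eqref{subord}, use the semigroup property,
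and integrate in $z$ from infinity. This gives
\begin{equation}\label{flows}
\partial_rH=G\quad\text{along }\omega^{[1,r]},\qquad\qquad
\partial_rH=-\Bigl(z-\frac1G\Bigr)\quad\text{along }\omega^{[e^{-r},0]}.
\end{equation}

(1) It is enough to treat each of these two flows. Let $U=H-\tilde H$. At $r=0$ we have
$\Im U\le\frac\pi2\|\omega-\tilde\omega\|$. Suppose that $\Im U-\varepsilon/\eta$ exceeds
this bound somewhere in $[0,r_0]\times\HH$, for some $\varepsilon>0$. Since $\Im U$ is
bounded and tends to $0$ as $z\to\infty$, the maximum is attained, at a point with
$r>0$. At that point $\partial_r\Im U\ge0$ and $U'=-\varepsilon/\eta^2$, so
$G=e^{\varepsilon/\eta^2}\tilde G$. But then $\Im(G-\tilde G)<0$ and
$\Im(1/G-1/\tilde G)<0$, which contradicts \eqref{flows}. Now let $\varepsilon\to0$, then
$\eta\to0$, and exchange the two diagrams.

(2) By \eqref{flows}, the first flow raises the diagram and the second lowers it. Two
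ordered diagrams whose values of $v$ differ by $\varepsilon$ are within distance
$2\sqrt\varepsilon$. Combine this with $v(\omega^{[q,s]})=qv(\omega)+s$ and (1).

(3) As in \eqref{flows}, $\partial_tH_t=G_t-(z-1/G_t)$ along $T_t\omega$. Take $q=e^{-t}$
and $s=1-q$. From $I(w)<q$ and the Cauchy--Schwarz inequality, both $|G_t(z)|$ and
$|w-1/G(w)|$ are at most $(1-q)^{-1/2}$. Since $z-1/G_t(z)=w-1/G(w)+(1-q)G_t(z)$, we get
$|\partial_tH_t|\le3(1-q)^{-1/2}$ on $\HH$. Let $\eta\to0$.

The last assertion follows from continuity of $T_t$ on $\mathcal D_1$ (\S\S\ref{A2}), by
approximating $\omega$ with $\max(\omega-\varepsilon,|x|)\in\mathbb D$. \bsq

Next we assign a diagram $\omega_\lambda\in\mathbb D$ to each $\lambda$, and a multiset
$\Xi(b)$ of $\kappa$ real numbers to each box. In the ordinary case,
$\omega_\lambda=Y(\lambda)$ and $\Xi(b)=\{c(b)\}$. In the spin case, put
$\xi_c=\sqrt{c(c+1)}$, $\Xi(b)=\{\xi_{c(b)},-\xi_{c(b)}\}$ and
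\[
\sigma_{\omega_\lambda}(x)=\sum_i\bigl|\,[\xi_{\lambda_i-1},\xi_{\lambda_i}]\cap(|x|,\infty)\bigr| .
\]
Then $v(\omega_\lambda)=\kappa|\lambda|$. Since $\xi_c-c$ increases from $0$ to $1/2$,
$\sigma_{\omega_\lambda}(x)$ is within $C$ of $\#\{i:\lambda_i>|x|\}$. So is
$\sigma_{D(\lambda)}(x)$, and therefore
\begin{equation}\label{double}
\|\omega_\lambda-D(\lambda)\|\le C .
\end{equation}
Write $G_\lambda,H_\lambda$ for the functions attached to $\omega_\lambda$, and set
\[
r_b(z)=\sum_{x\in\Xi(b)}\frac1{z-x},\qquad
d_b(z)=\sum_{x\in\Xi(b)}\frac1{|z-x|^2}=\frac{|\Im r_b(z)|}\eta\le\frac2{\eta^2}.
\]
The next identities are those of \cite{Ker00} in the ordinary case, and a form of those
of \cite{Pet10} in the spin case.

\begin{lemma}\label{branch}
We have
\[
\sum_bp^\uparrow(\lambda,b)\,r_b=\kappa G_\lambda,\qquad
\sum_bp^\downarrow(\lambda,b)\,r_b=\frac1{|\lambda|}\Bigl(z-\frac1{G_\lambda}\Bigr),\qquad
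G_{\lambda+b}=\frac{G_\lambda}{1+r_b'} .
\]
\sq
\end{lemma}

\textit{Proof} \ We verify the spin case. By definition $G_\lambda(z)=Q(z^2)/z$, where
\[
Q(y)=\prod_i\frac{y-\lambda_i(\lambda_i-1)}{y-\lambda_i(\lambda_i+1)} .
\]
Recall Schur's formula
$g_\lambda=\frac{|\lambda|!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}$
\cite{HoHu92}. For $p=\lambda_i$, the residues of $Q(y)/y$ at $p(p+1)$ and of $1/Q(y)$ at
$p(p-1)$ are
\[
\frac2{p+1}\prod_{j\ne i}\frac{(p+1-\lambda_j)(p+\lambda_j)}{(p-\lambda_j)(p+1+\lambda_j)},
\qquad
-2p\prod_{j\ne i}\frac{(p-1-\lambda_j)(p+\lambda_j)}{(p-\lambda_j)(p-1+\lambda_j)} .
\]
These are $p^\uparrow$ and $-2|\lambda|p^\downarrow$ for row $i$. Moreover
$Q(0)=\prod_i\frac{\lambda_i-1}{\lambda_i+1}$ is the probability of opening a new row.
Partial fraction expansion gives the first two identities. Adding a box of content $c$
divides $Q$ by
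\[
\frac{(y-c(c-1))(y-(c+1)(c+2))}{(y-\xi_c^2)^2}=1-\frac{2(y+\xi_c^2)}{(y-\xi_c^2)^2},
\]
which equals $1+r_b'(z)$ at $y=z^2$. \bsq

Thus $h_b=H_{\lambda+b}-H_\lambda$ satisfies $h_b'=\log(1+r_b')$. For $\eta\ge2$ we get
\begin{equation}\label{hb}
|h_b'-r_b'|\le2d_b/\eta^2,\qquad |h_b-r_b|\le2d_b/\eta ,
\end{equation}
the second bound by integrating the first along a vertical half-line.

Split each step of the chain into two half-steps. Let $\omega_j$ be the diagram
$\omega_\lambda$ after $j$ half-steps, so that $\omega_{2k}=\omega_{Z_k}$. Until the end of
the proof of Theorem~\ref{main}, $\omega_0$ means $\omega_{Z_0}$, with $Z_0$ deterministic.
Define deterministic diagrams by
\[
\wh\omega_0=\omega_0,\qquad
\wh\omega_{j+1}=\wh\omega_j^{\,[1-1/n,\,0]}\quad(j\text{ even}),\qquad
\wh\omega_{j+1}=\wh\omega_j^{\,[1,\kappa]}\quad(j\text{ odd}).
\]
Comparing free cumulants, we see that $\wh\omega_{2k}=\omega_0^{[q,N(1-q)]}$ with
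$q=(1-1/n)^k$. We have $|q-e^{-k/n}|\le C/n$ for all $k$. Hence Lemma~\ref{stab},
\eqref{double} and rescaling give
\begin{equation}\label{reduce}
\Delta_k=\|\omega_{2k}-\wh\omega_{2k}\|+O(1).
\end{equation}

\section{Local law for transition measures}\label{s3}

Functions attached to $\omega_j$ carry the index $j$, and those attached to
$\wh\omega_j$ also carry a hat. Let $b_j$ be the box moved between times $j$ and $j+1$,
and let $\E_j$ be the conditional expectation at time $j$. Set
\[
U_j=H_j-\wh H_j,\qquad u_j=L_j-\wh L_j=-U_j',\qquad
\phi_j=-\Im U_j=\int P\,(\sigma_j-\wh\sigma_j)\,dx .
\]
Define
\[
(\epsilon_j,\iota_j,W_j)=\Bigl(-1,\,1,\,-\frac1{nG_j}\Bigr)\quad(j\text{ even}),\qquad
(\epsilon_j,\iota_j,W_j)=(1,\,0,\,\kappa G_j)\quad(j\text{ odd}),
\]
and define $\wh W_j$ likewise. By Lemma~\ref{branch}, $H_{j+1}=H_j+\epsilon_jh_{b_j}$ and
\begin{equation}\label{WS}
W_j(z)=S_j(z)-\frac{\iota_jz}n,\qquad S_j(z)=\E_jr_{b_j}(z)=\int\frac{\mu_j(dx)}{z-x},
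\end{equation}
where $\mu_j=\E_j\sum_{x\in\Xi(b_j)}\delta_x$ has mass $\kappa$. Similarly
$\wh W_j=\wh S_j-\iota_jz/n$, where $\wh S_j$ is the Stieltjes transform of a positive
measure $\wh\mu_j$ of mass $\kappa$. Note that $W_j=\wh W_je^{\epsilon_ju_j}$ and
$W_j'=\epsilon_jW_jL_j'$. By \eqref{subord},
\begin{equation}\label{char}
\wh L_{j+1}\bigl(z+\wh W_j(z)\bigr)=\wh L_j(z)-\iota_j\log(1-1/n)
\qquad\text{if }z+\wh W_j(z)\in\HH .
\end{equation}
The averaged velocity and its downward component are
\[
A_j=\tfrac12(W_j+\wh W_j),\qquad a_j=-\Im A_j>0 .
\]
From \eqref{WS} we have $|A_j'|\le a_j/\eta$, $\E_jd_{b_j}\le2a_j/\eta$ and
$a_j\ge\iota_j\eta/n$.

We use the scales
\[
\ell=(\log n)^{2/3},\qquad M=(\log n)^{3/4},\qquad R=n/\ell,\qquad
\cR=\{z:\eta\ge M/4,\ |z|\le2R\}.
\]
What matters is that $\log n=o(\ell^2)$, $\ell=o(M)$ and $M=o(\log n)$. On $\cR$ we have
$|W_j|+|\wh W_j|\le C/\ell$. By \eqref{tail}, splitting the integral at $|x|=|z|/2$, we
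get $\int P(\sigma_j+\wh\sigma_j)\,dx\le CN/|z|$. Hence there is an absolute constant $K$
such that, deterministically,
\begin{equation}\label{far}
\eta|u_j(z)|+|\phi_j(z)|\le K\ell\qquad(|z|\ge R/2).
\end{equation}
Sums along orbits will be estimated by the following inequalities, valid for any
decreasing positive sequence:
\begin{equation}\label{sums}
\sum_{i\le j<J}\frac{\eta_j-\eta_{j+1}}{\eta_j}\le\log\frac{\eta_i}{\eta_J},\qquad
\sum_{i\le j<J}\frac{\eta_j-\eta_{j+1}}{\eta_j^2}\le\frac1{\eta_J}.
\end{equation}

\begin{lemma}\label{step}
Let $z\in\cR$ and $|u_j(z)|\le1$. With all functions without index evaluated at $(j,z)$,
we have
\begin{align}
\E_j\,u_{j+1}(z+A)&=(1-A')u+O\Bigl(\frac a{\ell\eta^2}+\frac{a|u|^2}\eta\Bigr),\label{stepu}\\
\E_j\,U_{j+1}(z+\wh W)&=U+O\Bigl(\frac a{\ell\eta}+|\wh W||u|^2\Bigr).\label{stepU}
\end{align}
\sq
\end{lemma}

\textit{Proof} \ We have $|W|\asymp|\wh W|$ and $|W|\sin\theta+|\wh W|\sin\wh\theta=2a$.
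Apply Harnack's inequality \eqref{harnack} to $L$ and $L+i\pi$, and likewise to
$\wh L$. On the disc $|\zeta-z|\le\eta/2$ this gives
\begin{equation}\label{der}
(|W|+|\wh W|)\bigl(|L^{(p)}(\zeta)|+|\wh L^{(p)}(\zeta)|\bigr)\le Ca/\eta^p\qquad(p=1,2).
\end{equation}

To prove \eqref{stepu}, write $\approx$ for equality up to $O(a/(\ell\eta^2))$. By
\eqref{der}, $L_j(z+A)\approx L+AL'$. By \eqref{hb} and $|r_b''|\le2d_b/\eta$, we have
$\E_jh_{b_j}'(z+A)\approx S'$. Since $-\epsilon S'=-WL'+\iota/n$, it follows that
\[
\E_jL_{j+1}(z+A)\approx L+(A-W)L'+\iota/n .
\]
Next expand $\wh L_{j+1}$ at $z+\wh W$. By \eqref{char}, its imaginary part at that point
is $-\wh\theta$ and its derivative is $\wh L'/(1+\wh W')$. Use \eqref{harnack} again,
together with $|\wh W'|\le C/(\ell\eta)$ and $\iota/n^2\le Ca/(\ell\eta^2)$. We obtain
\[
\wh L_{j+1}(z+A)\approx\wh L+(A-\wh W)\wh L'+\iota/n .
\]
The difference of the two right hand sides is $u+\frac12(\wh W-W)(L'+\wh L')$. Finally,
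\[
(\wh W-W)(L'+\wh L')=\epsilon(e^{-\epsilon u}-1)W'+\epsilon(1-e^{\epsilon u})\wh W'
=-2A'u+O(a|u|^2/\eta).
\]

To prove \eqref{stepU}, let $\approx$ now mean equality up to $O(a/(\ell\eta))$, and put
$z^+=z+\wh W$. By \eqref{der} and \eqref{hb},
\[
U_j(z^+)\approx U-\wh Wu,\qquad \E_jh_{b_j}(z^+)\approx S .
\]
By \eqref{flows}, $\wh H_{j+1}-\wh H_j=\epsilon\int_0^{r_*}\Sigma_r\,dr$. For odd $j$,
$r_*=\kappa$ and $\Sigma_r$ is the function $G$ of $\wh\omega_j^{\,[1,r]}$. For even $j$,
$r_*=-\log(1-1/n)$ and $\Sigma_r$ is the function $z-1/G$ of $\wh\omega_j^{\,[e^{-r},0]}$.
In both cases \eqref{subord} shows that $\Sigma_r$ takes the value $\Sigma_0(z)$ at a
point of the segment $[z,z^+]$. Hence \eqref{harnack} gives
\[
|\Sigma_r(z^+)-\Sigma_0(z)|\le C|\wh W|\,|\Im\Sigma_0(z)|/\eta .
\]
Since $r_*\Sigma_0=(1+O(\iota/n))\wh S$ and $|\wh S|\le\kappa/\eta$, we get
$(\wh H_{j+1}-\wh H_j)(z^+)\approx\epsilon\wh S$. It remains to note that
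$\epsilon(S-\wh S)=\epsilon(W-\wh W)=\wh Wu+O(|\wh W||u|^2)$. \bsq

\begin{proposition}\label{local}
Let $\tau$ be the first $j$ such that $\eta|u_j(z)|>3K\ell$ for some $z$ with
$\eta\ge M/2$. Then $\PP_\lambda(\tau\le2n^2)\le e^{-c\ell^2}$ for every $\lambda$. \sq
\end{proposition}

\textit{Proof} \ \textit{Step~1} \ Let $z\in\cR$, and assume that $Y=\eta u_j(z)$
satisfies $|Y|\le2K\ell$. Put
\[
Y^+=(\eta-a)\,u_{j+1}(z+A),\qquad Y^\circ=\E_jY^+,\qquad\zeta=Y^+-Y^\circ .
\]
By \eqref{WS},
\[
\Theta:=\frac a\eta+\Re A'=\eta^2\int\frac{(\mu_j+\wh\mu_j)(dx)}{|z-x|^4}
\in\Bigl[0,\frac{2a}\eta\Bigr].
\]
Since $|(1-a/\eta)(1-A')|=1-\Theta+O(a^2/\eta^2)$, \eqref{stepu} yields
\[
|Y^\circ|^2\le(1-\Theta)|Y|^2+Ce_j,\qquad e_j=\frac a\eta+\frac{\ell^3a}{\eta^2}.
\]
The same quantity $\Theta$ controls the noise. Indeed, by \eqref{hb},
\[
|\zeta|\le C/M,\qquad\E_j|\zeta|^2\le C\eta^2\,\E_jd_{b_j}^2\le C\Theta .
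\]
Thus $V=|Y^+|^2-|Y^\circ|^2$ satisfies $|V|\le C\ell/M\le1$, $\E_jV\le C\Theta$ and
$\E_jV^2\le C\Theta(1+|Y^\circ|^2)$. Use $e^x\le1+x+x^2$ for $|x|\le1$. For a small
absolute constant $\beta>0$ we obtain
\begin{equation}\label{super}
\E_je^{\beta|Y^+|^2}\le\exp\bigl(\beta(1+C\beta\Theta)|Y^\circ|^2+C\Theta\bigr)
\le\exp\bigl(\beta|Y|^2+C'e_j\bigr).
\end{equation}

\textit{Step~2} \ Fix $i$ and $w\in\cR$ such that $i=0$ or $|w|\ge R/2$. Consider the
random orbit $w_i=w$, $w_{j+1}=w_j+A_j(w_j)$, and put $Y_j=(\Im w_j)u_j(w_j)$. Stop when
$w_j\notin\cR$ or $|Y_j|>2K\ell$. Initially $|Y_i|\le K\ell$, by $u_0=0$ or \eqref{far}. Up
to the stopping time, \eqref{sums} gives
\[
\sum e_j\le C(\log n+\ell^3/M)=o(\ell^2).
\]
By \eqref{super}, the stopped process $\exp(\beta|Y_j|^2-C'\sum_{i\le p<j}e_p)$ is a
positive supermartingale. By the maximal inequality, the probability of stopping with
$|Y_j|>2K\ell$ is at most $e^{-c\ell^2}$.

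Take a union bound over $i\le2n^2$ and over all such $w$ in the square lattice of mesh
$n^{-4}$. Since $\log n=o(\ell^2)$, outside an event of probability $e^{-c\ell^2}$ none of
these orbits stops in this way. We work outside that event.

\textit{Step~3} \ Let $j\le2n^2$ and $\eta\ge M/2$. By \eqref{far} we may assume
$|z|\le R$. Biane's lemma applies to each map $\zeta\mapsto\zeta+A_p(\zeta)$. So there is
an orbit $z_0,\dots,z_j=z$ of these maps in $\HH$, and its heights decrease. Let $i$ be
least such that $|z_p|\le R$ for all $i\le p\le j$. By \eqref{WS}, either $i=0$ or
$|z_i|\ge R-1$.

Start an orbit $(w_p)$ at time $i$ from a lattice point nearest to $z_i$. As long as
$|w_p-z_p|\le1$, the bound $|A_p'|\le a_p/\eta$ gives
\[
|w_{p+1}-z_{p+1}|\le\Bigl(1+\frac{2a_p(z_p)}{\Im z_p}\Bigr)|w_p-z_p| .
\]
By \eqref{sums}, the product of these factors is at most $n^2$. Hence $(w_p)$ stays
within $n^{-2}$ of $(z_p)$, and in particular in $\cR$. Step~2 gives $|Y_j|\le2K\ell$.
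Since $|u_j'|\le C$ near $z$, we conclude that $\eta|u_j(z)|\le3K\ell$. \bsq

\section{Martingale approximation of the profile}\label{s4}

Fix $J=2k\le2n^2$ and put $q=(1-1/n)^k$. The \textit{characteristic} of $z\in\HH$ is the
deterministic sequence in $\HH$ defined by
\[
z_J=z,\qquad z_{j+1}=z_j+\wh W_j(z_j).
\]
Write $\eta_j=\Im z_j$. By \eqref{char}, $\vartheta=\wh\theta_j(z_j)$ does not depend on
$j$, and
\begin{equation}\label{descent}
\eta_j-\eta_{j+1}=|\wh W_j(z_j)|\sin\vartheta .
\end{equation}
Summing two geometric series, we also see from \eqref{char} that $z=\Phi(z_0)$. Here
$\Phi$ is \eqref{Phi} for $\omega_0$ and $s=N(1-q)$, so its measure $\rho$ has mass
$N(1-q^2)/q$.

Call $z$ \textit{good} if $|z|\le R$ and $\eta\sin\wh\theta_J(z)\ge M$. For good $z$, let
$j_0$ be least such that $|z_j|\le R$ for all $j_0\le j\le J$. Define
\[
y_j(z)=-\Im h_{b_j}(z_{j+1}),\qquad
\cM(z)=\sum_{j_0\le j<J\wedge\tau}\epsilon_j\bigl(y_j(z)-\E_jy_j(z)\bigr).
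\]
By \eqref{hb} and $|z_{j+1}-z_j|\le C/\ell$,
\begin{equation}\label{yj}
y_j(z)=\Bigl(1+O\Bigl(\frac1{\ell\eta_j}\Bigr)\Bigr)\sum_{x\in\Xi(b_j)}P(z_j,x),\qquad
0\le y_j(z)\le\frac C{\eta_j}.
\end{equation}

\begin{lemma}\label{mart}
On $\{\tau>J\}$ we have $\phi_J(z)=\cM(z)+O(\ell)$ for all good $z$. \sq
\end{lemma}

\textit{Proof} \ Either $j_0=0$ or $|z_{j_0}|\ge R/2$, so $|\phi_{j_0}(z_{j_0})|\le K\ell$.
For $j<\tau$ we have $|u_j(z_j)|\le3K\ell/\eta_j=o(\sin\vartheta)$. Hence
$a_j(z_j)\le2(\eta_j-\eta_{j+1})$ by \eqref{descent}. By \eqref{stepU} and \eqref{sums},
the total drift of $\phi_j(z_j)$ is at most
\[
C\sum_j(\eta_j-\eta_{j+1})\Bigl(\frac1{\ell\eta_j}+\frac{\ell^2}{\eta_j^2\sin\vartheta}\Bigr)
\le C\Bigl(\frac{\log n}\ell+\frac{\ell^2}M\Bigr)=o(\ell)
\]
in absolute value. The martingale part is $\cM(z)$. \bsq

To describe the covariance, let $\varrho(z,z')=|z-z'|/|z-\overline{z'}|$ be the
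pseudo-hyperbolic distance, and put
\[
B_j(z,z')=\int P(z_j,x)P(z_j',x)\,\wh\mu_j(dx),\qquad
\cK(z,z')=\frac12\log\frac{\varrho(z,z')}{\varrho(z_0,z_0')} .
\]
The kernel $\cK$ is extended to the diagonal by continuity. Set
\[
B_j^*(z,z')=B_j(z,z')+(\kappa-1)B_j(z,-\overline{z'}).
\]
In the spin case all diagrams are even, so the characteristic of $-\overline{z'}$ is the
mirror image of that of $z'$, and $\wh\mu_j$ is symmetric. In both cases $B_j^*$ is
positive semidefinite.

Call two good points \textit{comparable} if they have the same $j_0$, and their values of
$\sin\vartheta$, $\eta_j$ and $|\wh W_j(z_j)|$ agree up to bounded factors for all $j$.
The constants in the next lemma may depend on these factors.

\begin{lemma}\label{cov}
Let $z,z'$ be comparable.

(1) For $j_0\le j<J\wedge\tau$,
\[
\E_j\bigl[y_j(z)y_j(z')\bigr]=B_j^*(z,z')+O\bigl(\ell\,|\wh W_j(z_j)|/\eta_j^2\bigr).
\]
The sum of these errors over $j$ is $O(\ell/M)$.

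(2) $\sum_{j_0\le j<J}B_j(z,z')\le\cK(z,z')+o(1)$, with equality if $j_0=0$.

(3) We have
\[
0\le\cK(z,z')\le\frac12\log\Bigl(2+\frac{4\sqrt N}{|z-\overline{z'}|}\Bigr),\qquad
\cK(z,z)=\frac12\log\frac{|\Phi'(z_0)|\,\eta_0}\eta .
\]
\sq
\end{lemma}

\textit{Proof} \ If $S$ is the Stieltjes transform of a finite signed measure $\mu$, then
\begin{equation}\label{dd}
\int P(\zeta,x)P(\zeta',x)\,\mu(dx)=\frac12\Re\Bigl[\frac{S(\zeta)-S(\zeta')}{\zeta-\zeta'}
-\frac{S(\zeta)-\overline{S(\zeta')}}{\zeta-\overline{\zeta'}}\Bigr].
\end{equation}
The right hand side does not change when a real linear function is added to $S$.

(1) By \eqref{yj}, the assertion holds with $\mu_j$ in place of $\wh\mu_j$. Apply
\eqref{dd} to $\mu_j-\wh\mu_j$, whose transform is $\wh W_j(e^{\epsilon_ju_j}-1)$. Since
$j<\tau$ and $|\wh L_j'|\le C/\eta$, this function is $O(\ell|\wh W_j(z_j)|/\eta_j)$ on the
discs of radii $\eta_j/2$ and $\eta_j'/2$ around $z_j$ and $z_j'$. So both divided
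differences are $O(\ell|\wh W_j(z_j)|/\eta_j^2)$; for the first one, use Cauchy's estimate
if $|z_j-z_j'|\le\eta_j/4$. The mirror term is treated in the same way. The errors are
summed by \eqref{descent} and \eqref{sums}.

(2) Apply \eqref{dd} with $S=\wh W_j$ at $z_j,z_j'$, and call the two divided differences
$D_1,D_2$. By \eqref{WS} and the Cauchy--Schwarz inequality, both are
$O((\eta_j-\eta_{j+1})/\eta_j)$. Moreover,
\[
\frac12\log\frac{\varrho(z_{j+1},z_{j+1}')}{\varrho(z_j,z_j')}
=\frac12\log\Bigl|\frac{1+D_1}{1+D_2}\Bigr|=B_j(z,z')+O(|D_1|^2+|D_2|^2).
\]
The errors for $j\ge j_0$ sum to $O(1/(\ell M))$. The left hand sides for $0\le j<J$ sum
to $\cK(z,z')$. Each of them is nonnegative by the Schwarz--Pick lemma, since
$z_{j+1}\mapsto z_j$ is a holomorphic self-map of $\HH$. This proves (2) and $\cK\ge0$.

(3) By $I<q$ and the Cauchy--Schwarz inequality,
\[
|z-z'|\le2q|z_0-z_0'|,\qquad|z-qz_0|\le\sqrt N,\qquad|z'-qz_0'|\le\sqrt N .
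\]
Thus $q|z_0-\overline{z_0'}|\le|z-\overline{z'}|+2\sqrt N$, and the upper bound follows.
The diagonal formula follows by letting $z'\to z$. \bsq

\section{Proof for dynamic model}\label{s5}

\subsection{Upper bound}

We keep the notation of \S\ref{s4}. Let $\Lambda$ be the set of good points in the grid
$\{2^p(l+i):p,l\in\mathbb Z,\ p\ge0\}$.

\begin{lemma}\label{net}
We have $|\Lambda|\le C\sqrt n\log^2n$ and $\sum_{z\in\Lambda}|z|^{-1}\le C\log n$. On
$\{\tau>J\}$, the function $\varsigma=\sigma_J-\wh\sigma_J$ satisfies
\begin{equation}\label{smooth}
\pi\|\varsigma\|\le\max_{z\in\Lambda}|\cM(z)|+C\ell+C\sqrt{M\|\varsigma\|}.
\end{equation}
\sq
\end{lemma}

\textit{Proof} \ There are $O(\sqrt n)$ grid points with $|z|\le R$ and $\eta\ge\sqrt n$.
For a fixed height $\eta=2^p<\sqrt n$, \eqref{theta} and \eqref{tail} give
\[
\int_{-2R}^{2R}\sin\wh\theta_J(x+i\eta)\,dx\le C\eta\log n+\pi\int|\wh\sigma_J'|
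\le C\sqrt n\log n .
\]
By Harnack's inequality, the interval of length $\eta$ centered at a good point
contributes at least $cM$ to this integral. This bounds $|\Lambda|$. The bound on
$\sum|z|^{-1}$ holds even for the set of all grid points with $|z|\le R$.

Let $|\varsigma|$ attain its maximum at $x_*$. For each $p$, take a grid point of height
$2^p$ whose real part is nearest to $x_*$. Along these points, $\eta\sin\wh\theta_J$ starts
below $M$ and tends to infinity. By Harnack's inequality it changes by bounded factors.
Hence one of them, say $z$, satisfies
\[
M\le\eta\sin\wh\theta_J(z)\le CM .
\]
Either $z\in\Lambda$ or $|z|>R$. So $|\phi_J(z)|\le\max_\Lambda|\cM|+C\ell$, by
Lemma~\ref{mart} or \eqref{far}.

Since $\tau>J$, we have $\eta|\theta_J(z)-\wh\theta_J(z)|\le3K\ell$. By \eqref{theta}, for
one choice of sign,
\[
\eta\int P(z,x)|\varsigma'(x)|\,dx\le
\eta\int P(z,x)\Bigl(\frac{1\pm\omega_J'}2+\frac{1\pm\wh\omega_J'}2\Bigr)dx\le CM .
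\]
It follows that $|\varsigma(\Re z+\eta t)-\varsigma(x_*)|\le CM(1+t^2)$ for all real $t$.
Therefore
\[
|\phi_J(z)-\pi\varsigma(x_*)|\le\int\min\Bigl(CM,\frac{2\|\varsigma\|}{t^2}\Bigr)dt
\le C\sqrt{M\|\varsigma\|},
\]
which proves \eqref{smooth}. \bsq

\textit{Proof of Theorem~\ref{main} (1)} \ First let $k\le n^2$. For good $z$, the
increments of $\cM(z)$ are $O(1/M)$. Apply Lemma~\ref{cov} to $(z,z)$ and, in the spin
case, to $(z,-\overline z)$. It shows that the sum of the conditional variances is at most
\[
V(z)=\frac12\log\sqrt N+\frac12\log\Bigl(1+\frac{\sqrt N}{|z|}\Bigr)+C .
\]
Hence $\E e^{\pm2\cM(z)}\le\exp(2(1+C/M)V(z))$. By Lemma~\ref{net},
\[
\sum_{z\in\Lambda}\E e^{2|\cM(z)|}\le n^{o(1)}\sqrt N\sum_{z\in\Lambda}
\Bigl(1+\frac{\sqrt N}{|z|}\Bigr)\le n^{1+o(1)} .
\]
Suppose that $\tau>J$ and $\Delta_k\ge\frac{1+\alpha}\pi\log n$. By \eqref{reduce},
$\Delta_k=2\|\varsigma\|+O(1)$. So \eqref{smooth} forces
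$2\max_\Lambda|\cM|\ge(1+\alpha-o(1))\log n$. Markov's inequality and
Proposition~\ref{local} give the assertion, uniformly in $\lambda$ and $k\le n^2$.

By Lemma~\ref{stab} (2) with $q'=0$ and $s'=1$,
\begin{equation}\label{relax}
\|T_t\omega-\VK\|\le4e^{-t/2}\qquad(\omega\in\mathcal D_1).
\end{equation}
For $k>n^2$, therefore, $T_{k/n}\Pi(Z_0)$ and $T_n\Pi(Z_{k-n^2})$ differ by at most
$8e^{-n/2}$. The Markov property at time $k-n^2$ completes the proof. \bsq

\subsection{Lower bound}

\textit{Proof of Theorem~\ref{main} (2)} \ We may assume $\alpha,\delta<1$. Since the
assertion is uniform in $\lambda$ and $f$, the Markov property allows us to take
$k=\lceil\delta n\rceil$. Constants may now depend on $\alpha$ and $\delta$. In particular,
$c\le q\le1-c$. Put $\varepsilon=\alpha/10$.

\textit{Step~1} \ We find a long segment at height $\eta=\log n$ on which the variance is
maximal. The measure $\fm_{\wh\omega_J}$ is centered with variance $N$, so it gives mass
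at least $3/4$ to $[-2\sqrt N,2\sqrt N]$. Integrating $|\Im\wh G_J(x+i\eta)|$ over
$|x|\le3\sqrt N$, we find a point $z^*$ of this segment with
$|\Im\wh G_J(z^*)|\ge c/\sqrt N$.

Let $w^*=\Phi^{-1}(z^*)$. By \eqref{Phi} and \eqref{subord},
\[
\Im w^*\ge N(1-q)|\Im\wh G_J(z^*)|\ge c\sqrt N .
\]
On the disc $|w-w^*|\le\frac12\Im w^*$, Harnack's inequality and $|G_0(w)|\le1/\Im w$ give
\begin{equation}\label{bulk}
c/\sqrt N\le|\Im G_0(w)|\le|G_0(w)|\le C/\sqrt N .
\end{equation}
At points of this disc with $I(w)<q$, we have
\[
\Re\Phi'(w)=q-I(w)+2(\Im w)^2\int\frac{\rho(dx)}{|w-x|^4}
\ge q-I(w)+\frac{2(\Im w)^2I(w)^2}{\rho(\mathbb R)}\ge c .
\]
So $\Phi^{-1}$ has bounded derivative as long as its value lies in the disc. It
therefore maps a horizontal segment of length $c\sqrt N$ around $z^*$ into the disc.
Choose a subsegment $\mathcal L$ whose length and whose distance from the imaginary axis
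are both of order $\sqrt N$.

By \eqref{bulk}, \eqref{char} and \eqref{descent}, each $z\in\mathcal L$ satisfies
\begin{equation}\label{bulk2}
\sin\vartheta\asymp1,\qquad|\wh W_j(z_j)|\asymp n^{-1/2},\qquad
\eta_j\asymp\log n+(J-j)/\sqrt n,\qquad j_0=0 .
\end{equation}
Thus all points of $\mathcal L$ are good and comparable. Let $\Gamma_j$ $(0\le j<J)$ be
independent centered Gaussian fields on $\mathcal L$ with covariances $B_j^*$, independent
of the chain, and put $\Gamma=\sum_j\Gamma_j$. By Lemma~\ref{cov} (2) and (3), the mirror
term contributes $O(1)$ to the covariance of $\Gamma$, and
$\cK(z,z)\ge\frac12\log(\sqrt N/\eta)-C$. Consequently,
\begin{equation}\label{incr}
\E\Gamma(z)^2\le C\log n,\qquad
\E\bigl(\Gamma(z)-\Gamma(z')\bigr)^2\ge\log\frac{|z-z'|}{\log n}-C .
\end{equation}

\textit{Step~2} \ We compare $\Gamma$ with a branching random walk. Fix an integer $d$
with $\frac d{2d+6}>\frac12-\varepsilon$, and let $Q=\lfloor n^{1/(2d+6)}\rfloor$. Let
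$E\subset\mathcal L$ consist of the points at distances
\[
\sum_{p=1}^dt_p(2Q)^{d+2-p},\qquad(t_1,\dots,t_d)\in\{0,\dots,Q-1\}^d,
\]
from the left end of $\mathcal L$. If two words first differ at place $p$, the
corresponding points are at least $Q^{d+2-p}$ apart. The increment variance in
\eqref{incr} is then at least $(d+1-p)\log Q$.

This is exactly the increment variance of the field
$\sqrt{\frac12\log Q}\,\sum_{p=1}^d\mathcal N_{t_1\dots t_p}$, where the $\mathcal N$'s are
independent standard normal variables. Choosing the largest variable at each level
successively shows that this field has expected maximum at least $(1-o(1))d\log Q$. By
the Sudakov--Fernique inequality, $\E\max_E\Gamma\ge(\frac12-\varepsilon)\log n$.

Regard $\Gamma$ and $\cM$ as vectors in $\mathbb R^E$. For any $\mathsf v\in\mathbb R^E$,
symmetry and convexity give $\E\|\Gamma+\mathsf v\|\ge\E\|\Gamma\|$. By the Gaussian
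Poincar\'e inequality, \eqref{incr} and Chebyshev's inequality,
\begin{equation}\label{gauss}
\PP\bigl(\|\Gamma+\mathsf v\|\le(\tfrac12-2\varepsilon)\log n\bigr)\le C/\log n .
\end{equation}

\textit{Step~3} \ We pass from $\Gamma$ to $\cM$ by Lindeberg's method with a smoothed
maximum, as in \cite{Cha05}. Put
\[
F(x)=\varepsilon\log\sum_{z\in E}2\cosh\frac{x_z+\mathsf v_z}\varepsilon,\qquad
\Psi(x)=\psi\Bigl(\frac{F(x)}{\log n}\Bigr).
\]
Here $\psi$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on
$(-\infty,\frac12-3\varepsilon]$ and to $0$ on $[\frac12-2\varepsilon,\infty)$. We have
$0\le F(x)-\|x+\mathsf v\|\le\varepsilon\log n$.

Let $p_z(x)$ be the probability on $E$ proportional to the summands in $F$. Up to powers
of $\varepsilon$, the derivatives of $F$ are cumulants under the Gibbs weights on
$E\times\{\pm\}$. Hence, uniformly in $\mathsf v$,
\[
\sum_{z,z'}|\partial_z\partial_{z'}\Psi|\le\frac C{\log n},\qquad
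\Bigl|\frac{d^3}{dt^3}\Psi(x+t\xi)\Bigr|\le
\frac{Ce^{2\|\xi\|/\varepsilon}}{\log n}\sum_zp_z(x)|\xi_z|^3\quad(0\le t\le1).
\]
Replace the increments of $\cM$ by the $\Gamma_j$ one at a time, beginning with the last.
At stage $j$, expand $\Psi$ around the sum of the martingale increments before $j$ and
the Gaussian increments after $j$. The first order terms have mean zero.

Let $v_j=1/(\sqrt n\,\eta_j)$, computed at any fixed point of $\mathcal L$. By
\eqref{bulk2} and Lemma~\ref{cov} (1), the coordinates of both increments have
conditional variance $O(v_j)$. For $j<\tau$ we have $\E_jy_j(z)=O(n^{-1/2})$, so the two
covariance matrices differ entrywise by $O(\ell v_j/\eta_j+1/n)$. For $j\ge\tau$ they
differ by $O(v_j)$.

The martingale increment has norm $O(1/\eta_j)$, so its expected third order remainder
is $O(v_j/(\eta_j\log n))$. The Gaussian increment has at most $n$ coordinates, each of
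variance $O(n^{-1/2})$, so $\E e^{4\|\Gamma_j\|/\varepsilon}\le C$. By the Cauchy--Schwarz
inequality its expected remainder is $O(v_j^{3/2}/\log n)$, and $v_j^{1/2}\le C/\eta_j$.
Altogether,
\[
|\E\Psi(\cM)-\E\Psi(\Gamma)|\le\frac C{\log n}\sum_{j<J}
\Bigl(\frac{\ell v_j}{\eta_j}+\frac1n+v_j\PP(\tau\le J)\Bigr)\le\frac C{\log n}.
\]
With \eqref{gauss}, this gives, uniformly in $\mathsf v$,
\begin{equation}\label{lowM}
\PP\bigl(\|\cM+\mathsf v\|\le(\tfrac12-4\varepsilon)\log n\bigr)\le C/\log n .
\end{equation}

\textit{Step~4} \ Put $f_n(x)=\sqrt Nf(x/\sqrt N)$. We may assume that $f_n-|x|$ is
bounded, since otherwise the event in the theorem is empty. Take
$\mathsf v_z=\frac12\int P(z,x)(\wh\omega_J-f_n)\,dx$. On that event, \eqref{double} gives
\[
|\phi_J(z)+\mathsf v_z|\le\frac\pi2\|\omega_J-f_n\|\le(\tfrac12-5\varepsilon)\log n+C
\qquad(z\in E).
\]
Lemma~\ref{mart}, Proposition~\ref{local} and \eqref{lowM} complete the proof. \bsq

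\subsection{Pausing times and equilibrium}

\textit{Proof of Theorem~\ref{dynamic}} \ (1) By Lemma~\ref{stab},
\[
\|\Pi(X_{tn})-T_{t/m}\omega_0\|\le\frac{\Delta_{\nu(tn)}}{\sqrt N}+\|\Pi(X_0)-\omega_0\|
+4\bigl|e^{-\nu(tn)/n}-e^{-t/m}\bigr|^{1/2}.
\]
The strong law gives $\nu(s)/s\to1/m$ almost surely. By monotonicity, the last term tends
to $0$ uniformly in $t\ge0$. Also $\nu(n^{d+1})\le n^{d+2}$ with probability tending to
one. Theorem~\ref{main} (1) with $\alpha=d+3$ and a union bound give
\begin{equation}\label{path}
\PP\Bigl(\max_{k\le n^{d+2}}\Delta_k\ge\frac{d+4}\pi\log n\Bigr)\longrightarrow0 .
\end{equation}
This proves (1).

(2) Condition on $X_0$ and $\nu(tn)$. Theorem~\ref{main} shows that
$\Delta_{\nu(tn)}/\log n\to1/\pi$ in probability. By the central limit theorem for renewal
processes, $\sqrt n\,(\nu(tn)/n-t/m)$ is tight. By Lemma~\ref{stab} (3), so is
$\sqrt N\,\|T_{\nu(tn)/n}\Pi(X_0)-T_{t/m}\Pi(X_0)\|$. \bsq

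\textit{Proof of Corollary~\ref{planch}} \ The Plancherel measure is invariant for the
chain. Apply Theorem~\ref{main} with $k=n^2$, and use \eqref{relax}. \bsq

\section{Examples}\label{s6}

\subsection{Uniform initial distribution}

Let $X_0$ be uniform on $\mathcal{SP}_n$ or on $\mathcal P_n$. By Vershik's theorem
\cite{Ver96} (see \cite[\S5.1]{Hor23} for these coordinates), $\Pi(X_0)$ converges
uniformly in probability to
\[
\varOmega_{\mathrm V}(x)=\frac{2\sqrt6}\pi\log\Bigl(2\cosh\frac{\pi x}{2\sqrt6}\Bigr).
\]
Theorem~\ref{dynamic} shows that the whole trajectory converges to
$T_{t/m}\varOmega_{\mathrm V}$, which joins the Vershik curve to $\VK$. This case was left
open in \cite[\S5.1]{Hor23}, where it led to problems on averages of characters. We do
not address those problems themselves, but the dynamical conclusion no longer depends on
them.

\subsection{Heavy tails and loss of area}

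Every even $\omega_0\in\mathcal D_1$ is an initial shape in the spin case: approximate it
from below and put the unused boxes in the first row. Thus $\fm_{\omega_0}$ may have
infinite fourth moment, and its variance may be less than $1$. For instance, the one-row
diagram $(n)$ gives $\omega_0(x)=|x|$ and
\[
T_t\omega_0(x)=\sqrt{1-e^{-t}}\ \VK\bigl(x/\sqrt{1-e^{-t}}\bigr).
\]

\subsection{Other pausing times}

Deterministic and lattice pausing times are covered by Theorem~\ref{dynamic}. The
estimate \eqref{path} does not involve the clock at all. So if $\nu(s_n)/n$ converges in
law to a finite random variable $\mathcal T$, and $\Pi(X_0)\to\omega_0$ in probability,
then $\Pi(X_{s_n})$ converges in law to $T_{\mathcal T}\omega_0$. In particular, when the
mean pausing time is infinite, the shape does not move on the scale $s=tn$.

\section{Appendix}

\subsection{Kerov transition measure}\label{A1}

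The relation
\[
\int\frac{\fm_\omega(dx)}{z-x}=\frac1z\exp\int\frac{\sigma_\omega(x)}{(z-x)^2}\,dx
\]
defines a bijection from continuous diagrams onto centered probabilities of finite
variance \cite{Ker98}. The variance of $\fm_\omega$ is $v(\omega)$, and $\mathbb D$
corresponds to compactly supported measures. On $\mathcal D_1$ this map is a homeomorphism
from the uniform to the weak topology. Indeed, it is continuous and injective, and
$\mathcal D_1$ is compact by \eqref{tail}.

\subsection{Free convolution and subordination}\label{A2}

The $R$-transform is $R_\mu(g)=G_\mu^{-1}(g)-1/g$, where $G_\mu^{-1}$ is the inverse
function of the Stieltjes transform near infinity. One has
\[
R_{\mu\boxplus\mu'}=R_\mu+R_{\mu'},\qquad R_{\mu_q}(g)=R_\mu(qg),\qquad R_{\gamma_s}(g)=sg .
\]
These operations are defined for all probabilities, $\mu_q$ being the dilation by $q$ of
$\mu^{\boxplus1/q}$ \cite{BeVo93,BeBe04}. They are weakly continuous by the convergence
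criterion of \cite{BeVo93}. Hence $T_t$ is a continuous self-map of $\mathcal D_1$.

Biane's lemma \cite{Bia97}, after rescaling, states the following. Let $q>0$ and let
$\rho$ be a finite positive measure on $\mathbb R$. Then $\Phi(w)=qw+\int\rho(dx)/(w-x)$
maps
\[
\{w\in\HH:\Phi(w)\in\HH\}=\Bigl\{w\in\HH:\int\frac{\rho(dx)}{|w-x|^2}<q\Bigr\}
\]
biholomorphically onto $\HH$.

\subsection{Harnack and Gaussian inequalities}

A positive harmonic function on $\HH$ has comparable values at points at bounded
hyperbolic distance. The same is then true of $\sin\theta\asymp\min(\theta,\pi-\theta)$. If
$F$ is holomorphic on $\HH$ and $\Im F$ does not change sign, it follows that
\begin{equation}\label{harnack}
|F^{(p)}(\zeta)|\le C\,|\Im F(z)|/\eta^p\qquad(|\zeta-z|\le\eta/2,\ p=1,2).
\end{equation}

Let $\Gamma,\Gamma'$ be finite centered Gaussian vectors. The Sudakov--Fernique inequality
\cite{AdTa07} says that $\E\max\Gamma\ge\E\max\Gamma'$ if
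$\E(\Gamma_z-\Gamma_{z'})^2\ge\E(\Gamma'_z-\Gamma'_{z'})^2$ for all $z,z'$. The Gaussian
Poincar\'e inequality gives
$\operatorname{Var}\|\Gamma+\mathsf v\|\le\max_z\E\Gamma_z^2$ for every deterministic
$\mathsf v$.

\begin{thebibliography}{99}
\bibitem{AdTa07} R.J. Adler, J.E. Taylor, Random Fields and Geometry, Springer, 2007.
\bibitem{ABB17} L.-P. Arguin, D. Belius, P. Bourgade, Maximum of the characteristic
polynomial of random unitary matrices, Commun. Math. Phys. 349 (2017), 703--751.
\bibitem{BeBe04} S.T. Belinschi, H. Bercovici, Atoms and regularity for measures in a
partially defined free convolution semigroup, Math. Z. 248 (2004), 665--674.
\bibitem{BeVo93} H. Bercovici, D. Voiculescu, Free convolution of measures with unbounded
support, Indiana Univ. Math. J. 42 (1993), 733--773.
\bibitem{Bia97} P. Biane, On the free convolution with a semi-circular distribution,
Indiana Univ. Math. J. 46 (1997), 705--718.
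\bibitem{Bia98} P. Biane, Representations of symmetric groups and free probability,
Adv. Math. 138 (1998), 126--181.
\bibitem{Bia01} P. Biane, Approximate factorization and concentration for characters of
symmetric groups, Internat. Math. Res. Notices (2001), 179--192.
\bibitem{BoSu07} L.V. Bogachev, Z. Su, Gaussian fluctuations of Young diagrams under the
Plancherel measure, Proc. R. Soc. A 463 (2007), 1069--1080.
\bibitem{BLZ23} P. Bourgade, P. Lopatto, O. Zeitouni, Optimal rigidity and maximum of the
characteristic polynomial of Wigner matrices, arXiv:2312.13335.
\bibitem{Cha05} S. Chatterjee, A simple invariance theorem, arXiv:math/0508213.
\bibitem{CFLW21} T. Claeys, B. Fahs, G. Lambert, C. Webb, How much can the eigenvalues of
a random Hermitian matrix fluctuate?, Duke Math. J. 170 (2021), 2085--2235.
\bibitem{Ful05} J. Fulman, Stein's method and Plancherel measure of the symmetric group,
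Trans. Amer. Math. Soc. 357 (2005), 555--570.
\bibitem{FuSa10} T. Funaki, M. Sasada, Hydrodynamic limit for an evolutional model of
two-dimensional Young diagrams, Commun. Math. Phys. 299 (2010), 335--363.
\bibitem{GoHu24} V. Gorin, J. Huang, Dynamical loop equation, Ann. Probab. 52 (2024).
\bibitem{HoHu92} P.N. Hoffman, J.F. Humphreys, Projective Representations of the
Symmetric Groups, Oxford University Press, 1992.
\bibitem{Hor15} A. Hora, A diffusive limit for the profiles of random Young diagrams by
way of free probability, Publ. RIMS Kyoto Univ. 51 (2015), 691--708.
\bibitem{Hor20} A. Hora, Effect of microscopic pausing time distributions on the dynamical
limit shapes for random Young diagrams, Electron. J. Probab. 25 (2020), no. 70.
\bibitem{Hor23} A. Hora, Dynamical spin limit shape of Young diagram and spin
Jucys--Murphy elements for symmetric groups, arXiv:2309.06059.
\bibitem{Hor26} A. Hora, Jucys--Murphy elements for wreath products and their application
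to dynamical random multi-diagrams, arXiv:2602.14532.
\bibitem{HuLa19} J. Huang, B. Landon, Rigidity and a mesoscopic central limit theorem for
Dyson Brownian motion for general $\beta$ and potentials, Probab. Theory Relat. Fields
175 (2019), 209--253.
\bibitem{Iva06} V. Ivanov, Plancherel measure on shifted Young diagrams, Amer. Math. Soc.
Transl. (2) 217 (2006), 73--86.
\bibitem{IvOl02} V. Ivanov, G. Olshanski, Kerov's central limit theorem for the Plancherel
measure on Young diagrams, arXiv:math/0304010.
\bibitem{Ker98} S. Kerov, Interlacing measures, Amer. Math. Soc. Transl. (2) 181 (1998),
35--83.
\bibitem{Ker99} S. Kerov, A differential model for the growth of Young diagrams, Amer.
Math. Soc. Transl. (2) 188 (1999), 111--130.
\bibitem{Ker00} S. Kerov, Anisotropic Young diagrams and Jack symmetric functions, Funct.
Anal. Appl. 34 (2000), 41--51.
\bibitem{LoSh77} B.F. Logan, L.A. Shepp, A variational problem for random Young tableaux,
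Adv. Math. 26 (1977), 206--222.
\bibitem{MaSn20} S. Matsumoto, P. \'Sniady, Random strict partitions and random shifted
tableaux, Selecta Math. 26 (2020), no. 10.
\bibitem{Pet10} L. Petrov, Random walks on strict partitions, J. Math. Sci. 168 (2010),
437--463.
\bibitem{Rap25} G. Raposo, Global fluctuations for standard Young tableaux,
arXiv:2507.18601.
\bibitem{Ver96} A.M. Vershik, Statistical mechanics of combinatorial partitions, and their
limit shapes, Funct. Anal. Appl. 30 (1996), 90--105.
\bibitem{VeKe77} A.M. Vershik, S.V. Kerov, Asymptotics of the Plancherel measure of the
symmetric group and the limiting form of Young tables, Soviet Math. Dokl. 18 (1977),
527--531.
\end{thebibliography}

\end{document}
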